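\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,url}

\newcommand{\ty}{\ \mathsf{type}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\J}{\mathcal J}
\newcommand{\dep}{\mathsf{dp}}
\DeclareMathOperator{\im}{Im}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Type dependency in words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garner described the monad for generalised algebraic theories as the
composite of a monad for weakening and projection with a monad for
substitution, and gave explicit formulae for both monads and for the
distributive law between them. We give a short proof of this theorem.
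In a free theory, a type is determined by a word in the variables and
constants, and substitution acts on these words one letter at a time.
This yields a single formula for the multiplication of the monad. The
factorisation of its endofunctor, the multiplications of the two
factors and the distributive law are four special cases of that
formula.
\end{abstract}
\maketitle

\section{Introduction}

Every dependent type theory rests on three structural rules:
weakening, projection onto a variable, and substitution. Cartmell's
\emph{generalised algebraic theories}~\cite{Car78,Car86} isolate these
rules from the type-formers, and have been given algebraic
presentations of several kinds, among them his own contextual
categories and Voevodsky's B-systems~\cite{Voe14}; see~\cite{AENR} for
a comparison. Garner's presentation~\cite{Gar} is by a monad $T$ on a
presheaf category, and his main theorem computes this monad. It is a
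composite $PS$, in which $P$ is built from labelled heaps and accounts
for weakening and projection, $S$ is built from increasing lists and
accounts for substitution, and the two are joined by an explicit
distributive law $\delta\colon SP\Rightarrow PS$.

The proof in~\cite{Gar}, which is the only one we know of, proceeds
through the fragments of the calculus. Each fragment needs its own
inductions on derivations. The multiplications and the distributive
law are then found by four further inductions, which remove one
weakening or one substitution at a time and track the resulting
changes in the heaps and lists. The last of these also requires
formulae for substituting a term into an arbitrary element of $PSX$.

The purpose of this paper is to prove the same theorem by calculating
directly in $T$. In the free theories that define $T$, each argument
of a type is either a variable or a constant applied to \emph{all the
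preceding arguments}. Nothing is therefore lost by recording only the
head symbol of each argument, so that $C(x,b(x))$ becomes the word
$x\,b\,C$. Substituting $a$ for $x$ gives $C(a,b(a))$, whose word is
$a\,b\,C$: one letter has changed, and nothing has moved. The heap of a
judgement now says which variables occur in which words, and the
increasing lists say in which positions they occur. The multiplication
of $T$ replaces letters by letters, and we obtain Garner's formulae by
making the replacement and reading the result. One induction on
derivations suffices for the theorem. Nor do we have to check that the
formulae are well defined, since they are read off from judgements
already known to be derivable.

The theorem, and the definitions of $P$, $S$ and $\delta$, are
Garner's. Our normal form for judgements is a uniform version of facts
that he proves separately in~\cite[Propositions 14, 17, 30, 35]{Gar}.
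Suppressing arguments that can be inferred goes back to Cartmell's
informal syntax~\cite[\S1.8]{Car78}, and the final formal step is
Beck's argument~\cite{Beck} for recognising a composite monad. Our
contribution is the calculation with words. No result of~\cite{Gar} is
assumed. That paper also proves that generalised algebraic theories
are monadic and that $T$ is local right adjoint; these are separate
statements, which we neither use nor reprove.

The paper is arranged as follows. Section~\ref{sec:syntax} recalls the
syntax and defines $T$, and Section~\ref{sec:words} describes $T$ in
terms of words. In Section~\ref{sec:endo} we embed $P$ and $S$ in $T$
and show that $PS\cong T$. In Section~\ref{sec:mult} we compute the two
multiplications and the distributive law, and arrive at the main
result, Theorem~\ref{thm:main}. Section~\ref{sec:fragments} confirms
that $P$ and $S$ are the monads of the corresponding fragments of the
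calculus.

\section{Syntax and the free theory}\label{sec:syntax}

\subsection{Generalised algebraic theories}
Fix variables $x_1,x_2,\dots$. An \emph{expression} is a variable, or
has the form $c(u_1,\dots,u_r)$ for a constant $c$ and expressions
$u_l$. A \emph{context} $\Gamma$ is a list of declarations $y:U$ of
distinct variables. A \emph{judgement} is a type judgement
$\Gamma\vdash U\ty$, a term judgement $\Gamma\vdash t:U$, or an
equation between two types or two terms in context. Its \emph{degree}
is the length of $\Gamma$ plus one. The \emph{subject} of a type or
term judgement is $U$ or $t$ respectively. The \emph{boundary} of
$\Gamma,y:U\vdash U'\ty$, and also of $\Gamma\vdash t:U$, is
$\Gamma\vdash U\ty$; that of an equation consists of its two sides.

We use the deduction rules of~\cite[Table~1]{Gar}. The \emph{equality
rules} make equality an equivalence relation, and allow the type in a
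term judgement or term equation to be exchanged for an equal one.
Variables may be \emph{renamed} by any permutation. The rules of
\emph{weakening}, \emph{projection} and \emph{substitution} are
\[
\frac{\Gamma\vdash U\ty\qquad \Gamma,\Delta\vdash\J}
     {\Gamma,y:U,\Delta\vdash\J}\qquad
\frac{\Gamma\vdash U\ty}{\Gamma,y:U\vdash y:U}\qquad
\frac{\Gamma\vdash t:U\qquad\Gamma,y:U,\Delta\vdash\J}
     {\Gamma,\Delta[t/y]\vdash\J[t/y]}
\]
with $y$ fresh in the first two. Two more substitution rules take as
premisses $\Gamma\vdash t'=t:U$ and a type or term judgement
$\Gamma,y:U,\Delta\vdash\J$ with subject $e$. They conclude
$e[t'/y]=e[t/y]$, with $t$ substituted for $y$ in the rest of the
judgement.

A \emph{generalised algebraic theory} is given by type constants, term
constants and \emph{basic judgements}. The latter comprise, for each
constant $c$, one judgement introducing $c(x_1,\dots,x_{m-1})$ in a
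context declaring $x_1,\dots,x_{m-1}$, together with some equations. A
basic judgement may be used once its boundary has been derived, and
all of them must be derivable. Two derivable type or term judgements
are \emph{congruent} if, after their variables are renamed to match,
their corresponding types and terms are provably equal.

An \emph{interpretation} $I$ assigns to each constant $c$ of one theory
an expression $e_c$ of another, in the same variables
$x_1,\dots,x_{m-1}$. It acts on expressions by
\begin{equation}\label{eq:interp}
I(y)=y,\qquad
I\bigl(c(u_1,\dots,u_{m-1})\bigr)=e_c[Iu_1/x_1,\dots,Iu_{m-1}/x_{m-1}],
\end{equation}
the substitution being simultaneous, and it must send basic judgements
to derivable ones. Since~\eqref{eq:interp} commutes with renaming and
substitution, $I$ preserves boundaries and instances of the rules, and
so acts on derivable judgements. (In~\cite{Gar} an interpretation is
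recorded by this action.) The category $\mathbf{GAT}$ consists of
theories and interpretations, two interpretations being identified
when their values on each derivable type or term judgement are
congruent.

The following standard facts~\cite[Chapter~1]{Car78} are needed only
to set up the adjunction of which the theorem speaks. Boundaries of
derivable judgements are derivable, and congruence is an equivalence
relation preserved by interpretations. Replacing the boundary of a
derivable type or term judgement by a congruent one gives a congruent
derivable judgement. Two interpretations are identified as soon as
their values on the judgements introducing the constants are
congruent.

\subsection{Type-and-term structures}
\begin{Defn}
A \emph{type-and-term structure} $X$ consists of sets $X(n)$ of
\emph{type-elements} for $n\geqslant1$, maps
$\partial\colon X(n+1)\to X(n)$, and a set $\Tm_X(A)$ of
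\emph{term-elements} over each type-element $A$. We put $\partial a=A$
for $a\in\Tm_X(A)$. With the maps preserving degrees and $\partial$,
these structures form a presheaf category
$[\mathcal H^{\mathrm{op}},\mathbf{Set}]$.
\end{Defn}

The functor
$V\colon\mathbf{GAT}\to[\mathcal H^{\mathrm{op}},\mathbf{Set}]$ sends a
theory to its derivable type and term judgements modulo congruence.
In the other direction, let $GX$ be the theory whose constants are the
elements of $X$, which has no basic equations, and in which
$A\in X(m)$ and $a\in\Tm_X(A)$ are introduced by
\[
\J_A=\bigl(\Gamma_A\vdash A(x_1,\dots,x_{m-1})\ty\bigr),\qquad
\J_a=\bigl(\Gamma_A\vdash a(x_1,\dots,x_{m-1}):A(x_1,\dots,x_{m-1})\bigr).
\]
Here $\Gamma_A$ declares
$x_l:(\partial^{m-l}A)(x_1,\dots,x_{l-1})$ for $l<m$.

Given $f\colon X\to V\mathbb T$, we may choose, by induction on degree,
a representative of each $f(c)$ in the variables $x_1,x_2,\dots$ whose
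boundary is the representative chosen for $f(\partial c)$. Taking
$e_c$ to be its subject defines the unique morphism $GX\to\mathbb T$
sending each $\J_c$ into the class $f(c)$. Hence $G\dashv V$.

\begin{Defn}
The \emph{monad for generalised algebraic theories} is the induced
monad $(T,\eta,\mu)$. Thus $T=VG$, the unit sends $c$ to $\J_c$, and
$\mu_X=V\epsilon$, where $\epsilon\colon GTX\to GX$ interprets each
constant $c\in TX$ by the subject of the judgement $c$.
\end{Defn}

\section{Judgements as words}\label{sec:words}

\subsection{Normal forms}
We begin with the shape of the derivable judgements of $GX$.

\begin{Defn}\label{def:normal}
Let $\Gamma$ be a context and $A\in X(m)$. A \emph{$\Gamma$-term of
type $A(u_1,\dots,u_{m-1})$} is either a variable declared in $\Gamma$
with exactly this type, or an expression $a(u_1,\dots,u_{m-1})$ with
$a\in\Tm_X(A)$. We call $A(u_1,\dots,u_{m-1})$ a \emph{$\Gamma$-type}
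if each $u_l$ is a $\Gamma$-term of type
$(\partial^{m-l}A)(u_1,\dots,u_{l-1})$.

A type or term judgement with context $\Gamma$ is \emph{normal} if each
type in it is a $\Gamma'$-type, where $\Gamma'$ is the part of $\Gamma$
preceding it, and its term, if it has one, is a $\Gamma$-term of the
stated type. An equation is normal if its two sides are identical and
normal.
\end{Defn}

\begin{Prop}\label{prop:normal}
Every derivable judgement of $GX$ is normal.
\end{Prop}
\begin{proof}
We use induction on derivations. The basic judgements are normal.
Renaming, weakening and projection preserve normality, since adding
declarations to $\Gamma$ only enlarges the sets of $\Gamma$-types and
$\Gamma$-terms. Normal equations have identical sides, so the equality
rules preserve normality, and the last two substitution rules reduce
to the first.

So let $\Gamma\vdash t:U$ and $\Gamma,y:U,\Delta\vdash\J$ be normal,
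and let $\Delta'$ be an initial segment of $\Delta$. A $\Gamma$-type
involves only variables of $\Gamma$, so $y$ occurs neither in $\Gamma$
nor in $U$. If $u$ is a $(\Gamma,y:U,\Delta')$-term of type $U'$, then
$u[t/y]$ is a $(\Gamma,\Delta'[t/y])$-term of type $U'[t/y]$. Indeed,
for $u=y$ this is the hypothesis on $t$; for any other variable it is
its declaration; and for $u=a(u_1,\dots,u_{m-1})$ it holds because $u$
and $U'$ have the same arguments. Applying this to each argument of a
type, we see that $[t/y]$ also sends $(\Gamma,y:U,\Delta')$-types to
$(\Gamma,\Delta'[t/y])$-types. Hence
$\Gamma,\Delta[t/y]\vdash\J[t/y]$ is normal.
\end{proof}

Congruent judgements of $GX$ therefore differ only in the names of
their variables. We identify each element of $TX(n)$ with its unique
representative $x_1:U_1,\dots,x_{n-1}:U_{n-1}\vdash U_n\ty$, and
likewise for term-elements.

\begin{Defn}
The \emph{head} of a variable is the variable itself, and the head of
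$c(u_1,\dots,u_r)$ is $c$. The head of a term judgement is the head of
its subject. The \emph{word} of $A(u_1,\dots,u_{m-1})$ is
$c_1\cdots c_{m-1}A$, where $c_l$ is the head of $u_l$. The
\emph{words} of an element of $TX(n)$ are the words $w_1,\dots,w_n$ of
its types $U_1,\dots,U_n$.
\end{Defn}

It is immediate from the definition that
\begin{equation}\label{eq:letter}
\text{substituting $t$ for $y$ in a type replaces each letter $y$ of
its word by the head of $t$,}
\end{equation}
and similarly for simultaneous substitutions.

\begin{Cor}\label{cor:words}
An element of $TX(n)$ is determined by its words $w_1,\dots,w_n$, and a
term-element over it is determined by its head. Moreover:
\begin{enumerate}[(a)]
\item If $w_i=c_1\cdots c_{m-1}A$, then $A\in X(m)$, and each $c_l$ is
either an element of $\Tm_X(\partial^{m-l}A)$, or a variable $x_j$ with
$j<i$ and $w_j=c_1\cdots c_{l-1}(\partial^{m-l}A)$.
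\item The head of a term-element is either an element of $\Tm_X(A)$,
where $A$ is the last letter of $w_n$, or a variable $x_j$ with $j<n$
and $w_j=w_n$.
\end{enumerate}
\end{Cor}
\begin{proof}
In a $\Gamma$-type, the argument $u_l$ is either the variable $c_l$ or
the expression $c_l(u_1,\dots,u_{l-1})$, so the arguments can be
recovered from left to right. A term is recovered from its head and
its type in the same way. Parts (a) and (b) restate
Definition~\ref{def:normal}.
\end{proof}

We write such an element as $\langle w_1,\dots,w_n\rangle$. The
boundary map drops the last word, and a map $X\to Y$ acts by
relabelling the constant letters.

\subsection{Unit and multiplication}
The $i$th word of $\eta(A)$, for $A\in X(n)$, is
$x_1\cdots x_{i-1}(\partial^{n-i}A)$, and $\eta(a)$ has head $a$. To
describe $\mu$, note that the constant letters in an element of $TTX$
are themselves elements of $TX$.

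\begin{Prop}\label{prop:mu}
Let $c_1\cdots c_{m-1}B$ be the $i$th word of $Z\in TTX(n)$. Define
letters $\bar c_l$ recursively by
\[
\bar c_l=\begin{cases}
c_l&\text{if $c_l$ is a variable;}\\
a&\text{if $c_l$ is a term-element of $TX$ whose head is a constant $a$;}\\
\bar c_j&\text{if $c_l$ is a term-element of $TX$ whose head is $x_j$
(so that $j<l$).}
\end{cases}
\]
Then the $i$th word of $\mu(Z)$ is the last word of $B$ with each $x_l$
replaced by $\bar c_l$. When $i=n$, a term-element over $Z$ with head
$c_m$ is sent to the one with head $\bar c_m$, defined by the same
recursion.
\end{Prop}
\begin{proof}
Let $B(u_1,\dots,u_{m-1})$ be the $i$th type of $Z$, and let $u_m$ be
the term, if there is one. By~\eqref{eq:interp} and~\eqref{eq:letter},
it suffices to show that $\epsilon(u_l)$ has head $\bar c_l$. This is
clear if $u_l$ is a variable. Otherwise
$u_l=c_l(u_1,\dots,u_{l-1})$, so that
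$\epsilon(u_l)=t[\epsilon u_1/x_1,\dots,\epsilon u_{l-1}/x_{l-1}]$,
where $t$ is the subject of $c_l$. If $t$ has a constant head $a$, so
does $\epsilon(u_l)$. If $t=x_j$, then $\epsilon(u_l)=\epsilon(u_j)$,
and we conclude by induction on $l$.
\end{proof}

We will use $\mu$ through the following notation. Juxtaposition of
natural transformations denotes horizontal composition. Given
$\theta\colon F\Rightarrow T$ and $\theta'\colon F'\Rightarrow T$, put
\[
\theta\cdot\theta'=\mu\circ(\theta\theta')\colon FF'\Rightarrow T .
\]
By the monad laws this product is associative with unit $\eta$. By the
interchange law it satisfies
$(\theta\circ f)\cdot(\theta'\circ f')=(\theta\cdot\theta')\circ(ff')$.

\section{Underlying endofunctors}\label{sec:endo}

We now recall Garner's functors $P$ and $S$, and embed them in $T$.
Both act on maps by relabelling. We write $[n]=\{1,\dots,n\}$ and
$[0,n]=\{0,\dots,n\}$.

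\subsection{Weakening and projection}
\begin{Defn}
A \emph{heap} of size $n$ is a map $\phi\colon[0,n]\to[0,n]$ with
$\phi(0)=0$ and $\phi(i)<i$ for $i>0$. The \emph{branch} of $i\in[n]$
consists of the non-zero numbers among $i,\phi(i),\phi^2(i),\dots$. We
list it as $i_1<\dots<i_m=i$, and call $m=\dep_\phi(i)$ the
\emph{depth} of $i$. We write $j\preccurlyeq_\phi i$ when $j$ is in the
branch of $i$; this partial order determines $\phi$.

An element of $PX(n)$ is a heap $\phi$ of size $n$ together with labels
$h(i)\in X(\dep_\phi(i))$ for $i\in[n]$, such that
$\partial h(i)=h(\phi(i))$ whenever $\phi(i)>0$. Boundaries are given
by restriction, and
\[
\Tm_{PX}(\phi,h)=\Tm_X(h(n))+
\{\pi_j: j\in[n-1],\ \phi(j)=\phi(n),\ h(j)=h(n)\}.
\]
The map $\eta^P\colon X\to PX$ sends $A\in X(n)$ to the heap
$i\mapsto i-1$ with labels $\partial^{n-i}A$, and sends a term-element
$a$ to $a$.
\end{Defn}

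\begin{Prop}\label{prop:rho}
There is a natural injection $\rho\colon P\Rightarrow T$, with
$\rho\circ\eta^P=\eta$, such that the $i$th word of $\rho(\phi,h)$ is
\[
x_{i_1}\cdots x_{i_{m-1}}\,h(i),
\]
and $\rho(a)$ and $\rho(\pi_j)$ have heads $a$ and $x_j$. These
judgements are derivable without substitution.
\end{Prop}
\begin{proof}
Only derivability needs an argument, and we use induction on $n$. Put
$U_i=h(i)(x_{i_1},\dots,x_{i_{m-1}})$. After renaming, $\J_{h(n)}$ has
subject $U_n$ and declares $x_i:U_i$ for just those $i$ with
$i\prec_\phi n$. Insert the missing declarations $x_i:U_i$ by
weakening, in increasing order of $i$. The premiss
$x_1:U_1,\dots,x_{i-1}:U_{i-1}\vdash U_i\ty$ is available by induction.
The same steps, applied to $\J_a$, derive $\rho(a)$. For $\rho(\pi_j)$,
use projection to get $x_1:U_1,\dots,x_j:U_j\vdash x_j:U_j$, append the
remaining declarations by weakening, and note that $U_j=U_n$.
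\end{proof}

Let $\theta\colon F\Rightarrow T$. An element of $PFX(n)$ is a heap
$\psi$ with labels $B_i$ in $FX$, and $\rho\theta$ sends it to the
judgement with words $x_{i_1}\cdots x_{i_{m-1}}\theta(B_i)$.
Proposition~\ref{prop:mu} thus gives the following rule.

\begin{quote}
\textbf{(P)} The $i$th word of $(\rho\cdot\theta)(\psi,B)$ is the last
word of $\theta(B_i)$ with each $x_l$ replaced by $x_{i_l}$. A
term-element $b\in\Tm_{FX}(B_n)$ receives the head of $\theta(b)$, with
$x_l$ replaced by $x_{n_l}$; and $\pi_j$ receives the head $x_j$.
\end{quote}

\subsection{Substitution}
\begin{Defn}
An \emph{inc-list} of length $n$ is a strictly increasing map
$\alpha\colon[0,n]\to\mathbb N$ with $\alpha(0)=0$. An element of
$SX(n)$ is such an $\alpha$ together with labels $h(l)\in X(l)$ for
$l\in[\alpha(n)]$, each the boundary of the next, and labels
$h(l_t)\in\Tm_X(h(l))$ for $l\in[\alpha(n)]\setminus\im\alpha$.
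Boundaries are given by restriction, and
\[
\Tm_{SX}(\alpha,h)=\Tm_X(h(\alpha(n))).
\]
The map $\eta^S\colon X\to SX$ sends $A\in X(n)$ to the inc-list
$l\mapsto l$ with labels $\partial^{n-l}A$, and sends a term-element
$a$ to $a$.
\end{Defn}

\begin{Prop}\label{prop:sigma}
There is a natural injection $\sigma\colon S\Rightarrow T$, with
$\sigma\circ\eta^S=\eta$, such that the $p$th word of
$\sigma(\alpha,h)$ is
\[
c_1\cdots c_{\alpha(p)-1}\,h(\alpha(p)),\qquad\text{where }
c_{\alpha(q)}=x_q\text{ and }c_l=h(l_t)\text{ for }l\notin\im\alpha,
\]
and $\sigma(a)$ has head $a$. These judgements are derivable without
weakening or projection.
\end{Prop}
\begin{proof}
Again only derivability needs an argument. Start from
$\J_{h(\alpha(n))}$, or from $\J_a$. For each
$l\in[\alpha(n)]\setminus\im\alpha$, in decreasing order, substitute
the term of $\J_{h(l_t)}$ for $x_l$. The rule applies because the first
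$l$ declarations are still untouched. It deletes the declaration of
$x_l$ and, by~\eqref{eq:letter}, turns the letter $x_l$ into $h(l_t)$.
Finally, rename each $x_{\alpha(q)}$ to $x_q$.
\end{proof}

Let $\theta\colon F\Rightarrow T$. An element of $SFX(n)$ amounts to an
inc-list $\alpha$, an element $B\in FX(\alpha(n))$, and term-elements
$k(l)\in\Tm_{FX}(\partial^{\alpha(n)-l}B)$ for
$l\in[\alpha(n)]\setminus\im\alpha$. Here Proposition~\ref{prop:mu}
gives the following rule.

\begin{quote}
\textbf{(S)} Put $\bar c_{\alpha(q)}=x_q$. For $l\notin\im\alpha$, put
$\bar c_l=a$ or $\bar c_l=\bar c_j$ according as $\theta(k(l))$ has
head a constant $a$ or a variable $x_j$. Then the $p$th word of
$(\sigma\cdot\theta)(\alpha,(B,k))$ is the $\alpha(p)$th word of
$\theta(B)$ with each $x_l$ replaced by $\bar c_l$. A term-element
$b\in\Tm_{FX}(B)$ receives the head of $\theta(b)$, with the same
replacement.
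\end{quote}

\subsection{The composite}
An element of $PSX(n)$ is a heap $\phi$ with labels
$(\alpha_i,h_i)\in SX(\dep_\phi(i))$. The next result says that these
data are just another way of writing down a list of words.

\begin{Prop}\label{prop:kappa}
The map $\kappa=\rho\cdot\sigma\colon PS\Rightarrow T$ is invertible.
Its inverse reads a judgement $\langle w_1,\dots,w_n\rangle$ as
follows:
\begin{enumerate}[(i)]
\item $j\prec_\phi i$ if and only if $x_j$ occurs in $w_i$;
\item $\alpha_i(1),\alpha_i(2),\dots$ are the positions of the
variables in $w_i$, followed by the length of $w_i$;
\item $h_i(l)$ is the iterated boundary of degree $l$ of the last
letter of $w_i$, and $h_i(l_t)$ is the $l$th letter of $w_i$;
\item a term-element with head $a$ or $x_j$ is read as $a$ or $\pi_j$
respectively.
\end{enumerate}
\end{Prop}
\begin{proof}
By (P), the $i$th word of $\kappa(\phi,(\alpha,h))$ has the variable
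$x_{i_q}$ in position $\alpha_i(q)$ for $q<m=\dep_\phi(i)$, ends with
$h_i(\alpha_i(m))$ in position $\alpha_i(m)$, and has $h_i(l_t)$ in
every other position $l$. The term-elements $a$ and $\pi_j$ receive
heads $a$ and $x_j$. So (i)--(iv) recover every element from its
image, and $\kappa$ is injective.

Now let $\langle w_1,\dots,w_n\rangle\in TX(n)$. By
Corollary~\ref{cor:words}(a), clauses (ii) and (iii) define elements
$(\alpha_i,h_i)$ of $SX$. Put $\phi(i)=0$ if $w_i$ contains no
variable, and $\phi(i)=j$ if its last variable is $x_j$. In the second
case, the same corollary says that $j<i$, and that $w_j$ is the part of
$w_i$ before this letter, followed by the appropriate boundary of the
last letter. Hence $\partial(\alpha_i,h_i)=(\alpha_j,h_j)$ and, by
induction on $i$, the variables of $w_i$ are
$x_{i_1},\dots,x_{i_{m-1}}$ in this order. So $(\phi,(\alpha,h))$ is an
element of $PSX(n)$, and its image is $\langle w_1,\dots,w_n\rangle$.

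Finally, the word $w_i$ and the triple $(\phi(i),\alpha_i,h_i)$
determine each other. Thus $\pi_j$ is a term-element over
$(\phi,(\alpha,h))$ exactly when $j<n$ and $w_j=w_n$. By
Corollary~\ref{cor:words}(b), $\kappa$ is surjective on term-elements
too.
\end{proof}

\begin{Cor}\label{cor:images}
If the words of an element of $TX(n)$ contain no term constant, then
it and all term-elements over it lie in the image of $\rho$. If its
last word contains all of $x_1,\dots,x_{n-1}$, then they lie in the
image of $\sigma$.
\end{Cor}
\begin{proof}
In the first case each $\alpha_i$ is the identity, and
$\kappa\circ P\eta^S=\rho\cdot\eta=\rho$. In the second case $\phi$ is
the heap $i\mapsto i-1$, which admits no $\pi_j$, and
$\kappa\circ\eta^PS=\eta\cdot\sigma=\sigma$.
\end{proof}

\section{Multiplications and the distributive law}\label{sec:mult}

Having computed $\rho\cdot\sigma$, we turn to the other three products
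of $\rho$ and $\sigma$. In each case we recall the formula
from~\cite{Gar}, and then obtain it from (P) or (S).

\subsection{Weakening and projection}
An element of $PPX(n)$ is a heap $\psi$ with labels
$(\phi_i,h_i)\in PX(\#i)$, where $\#i=\dep_\psi(i)$. The term-elements
over it are the $a\in\Tm_X(h_n(\#n))$, the \emph{inner} projections
$\pi_l\in\Tm_{PX}(\phi_n,h_n)$, and the \emph{outer} projections
$\pi_j$.

\begin{Defn}
The map $\mu^P\colon PPX\to PX$ sends $(\psi,(\phi,h))$ to
$(\psi\star\phi,\psi\star h)$, where
\[
j\preccurlyeq_{\psi\star\phi}i\iff
j\preccurlyeq_\psi i\text{ and }\#j\preccurlyeq_{\phi_i}\#i,
\qquad\qquad(\psi\star h)(i)=h_i(\#i).
\]
It sends $a$ to $a$, an outer $\pi_j$ to $\pi_j$, and an inner $\pi_l$
to $\pi_{\psi^{\#n-l}(n)}$.
\end{Defn}

\begin{Prop}\label{prop:PP}
The map $\mu^P$ is well defined, and $\rho\cdot\rho=\rho\circ\mu^P$.
\end{Prop}
\begin{proof}
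By (P), the $i$th word of $(\rho\cdot\rho)(\psi,(\phi,h))$ lists the
variables $x_{i_l}$ with $l\prec_{\phi_i}\#i$, and ends with
$h_i(\#i)$. Here $i_l$ is the member of depth $l$ of the $\psi$-branch
of $i$. By Corollary~\ref{cor:images} this judgement is $\rho$ of an
element of $PX$, and the words show that this element has heap
$\psi\star\phi$ and labels $\psi\star h$. The term-elements $a$, outer
$\pi_j$ and inner $\pi_l$ receive heads $a$, $x_j$ and $x_{n_l}$, and
$n_l=\psi^{\#n-l}(n)$.
\end{proof}

\subsection{Substitution}
An element of $SSX(n)$ consists of an inc-list $\alpha$, an element
$(\beta,h)\in SX(\alpha(n))$, and terms $k(j)\in\Tm_X(h(\beta(j)))$ for
$j\in[\alpha(n)]\setminus\im\alpha$.

\begin{Defn}
The map $\mu^S\colon SSX\to SX$ sends $(\alpha,(\beta,h,k))$ to
$(\beta\alpha,h\cup k)$, where $\beta\alpha$ is the composite function,
and $h\cup k$ extends $h$ by the labels $(h\cup k)(\beta(j)_t)=k(j)$.
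It sends a term-element $a$ to $a$.
\end{Defn}

\begin{Prop}\label{prop:SS}
We have $\sigma\cdot\sigma=\sigma\circ\mu^S$.
\end{Prop}
\begin{proof}
The $\alpha(p)$th word of $\sigma(\beta,h)$ ends with
$h(\beta\alpha(p))$. Before that it has $x_j$ in each position
$\beta(j)$, and $h(l_t)$ in each position $l\notin\im\beta$. Rule (S)
replaces $x_{\alpha(q)}$ by $x_q$, and every other $x_j$ by the
constant $k(j)$. The result is the $p$th word of
$\sigma(\beta\alpha,h\cup k)$. The heads of term-elements are
constants, and do not change.
\end{proof}

\subsection{The distributive law}
An element of $SPX(n)$ consists of an inc-list $\alpha$, an element
$(\phi,h)\in PX(\alpha(n))$, and a term-element $k(j)$ for each
$j\in[\alpha(n)]\setminus\im\alpha$. Each $k(j)$ either lies in
$\Tm_X(h(j))$, or is a projection $\pi_i$ with $i<j$, $\phi(i)=\phi(j)$
and $h(i)=h(j)$.

\begin{Defn}
Given such an element, define $r\colon[0,\alpha(n)]\to[0,\alpha(n)]$
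recursively by
\[
r(j)=r(i)\quad\text{if $j\notin\im\alpha$ and $k(j)=\pi_i$,}\qquad\qquad
r(j)=j\quad\text{otherwise.}
\]
(In~\cite{Gar}, $r(j)$ is written $\min\{i:i\leq_kj\}$.) Let $\bar\phi$
be the heap $r\circ\phi$, and let $\alpha^*\bar\phi$ be the heap of
size $n$ in which $q\preccurlyeq p$ if and only if
$\alpha(q)\preccurlyeq_{\bar\phi}\alpha(p)$. For $p\in[n]$, let
$p_1<\dots<p_m$ be the branch of $p$ in $\alpha^*\bar\phi$, let
$v_1<\dots<v_\ell$ be the branch of $\alpha(p)$ in $\bar\phi$, and put
\[
\alpha^{\bar\phi}_p(q)=\dep_{\bar\phi}(\alpha(p_q)),\qquad
(h+k)_p(l)=h(v_l),\qquad (h+k)_p(l_t)=k(v_l).
\]
The map $\delta\colon SPX\to PSX$ sends $(\alpha,(\phi,h,k))$ to
$(\alpha^*\bar\phi,(\alpha^{\bar\phi},h+k))$, and acts on term-elements
by
\[
a\mapsto a,\qquad\qquad
\pi_j\mapsto\begin{cases}
\pi_q&\text{if $r(j)=\alpha(q)$;}\\
k(r(j))&\text{if $r(j)\notin\im\alpha$.}
\end{cases}
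\]
\end{Defn}

\begin{Prop}\label{prop:SP}
The map $\delta$ is well defined, and
$\sigma\cdot\rho=\kappa\circ\delta$.
\end{Prop}
\begin{proof}
We compute $\sigma\cdot\rho$ by (S), and read the result by
Proposition~\ref{prop:kappa}. The letters $\bar c_j$ of (S) follow the
same recursion as $r$, so $\bar c_j=\bar c_{r(j)}$. The map $r$ is
idempotent, and when $r(j)=j$, the letter $\bar c_j$ is $x_q$ if
$j=\alpha(q)$ and is the term constant $k(j)$ otherwise.

The conditions on projections give $\phi r=\phi$ and $hr=h$. From the
first, $\bar\phi^s=r\phi^s$ for all $s\geqslant1$. Also $r$ fixes
$\alpha(p)$, and vanishes only at $0$. So if $u_1<\dots<u_\ell$ is the
$\phi$-branch of $\alpha(p)$, then its $\bar\phi$-branch is given by
$v_l=r(u_l)$. The $\alpha(p)$th word of $\rho(\phi,h)$ is
$x_{u_1}\cdots x_{u_{\ell-1}}h(u_\ell)$, and so the $p$th word of
$(\sigma\cdot\rho)(\alpha,(\phi,h,k))$ is
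\[
\bar c_{v_1}\cdots\bar c_{v_{\ell-1}}\,h(v_\ell),
\qquad\text{with each $v_l$ fixed by $r$.}
\]
The variable $x_q$ occurs here exactly when
$\alpha(q)\prec_{\bar\phi}\alpha(p)$, so the heap is
$\alpha^*\bar\phi$. Its position is then $\dep_{\bar\phi}(\alpha(q))$,
and the word has length $\dep_{\bar\phi}(\alpha(p))$, so the inc-list
is $\alpha^{\bar\phi}_p$. Every other position $l<\ell$ holds $k(v_l)$,
and the last letter has boundary $h(u_l)=h(v_l)$ in degree $l$, so the
labels are $(h+k)_p$. Finally, $a$ receives the head $a$, while $\pi_j$
receives the head $\bar c_{r(j)}$, which is read as $\pi_q$ or
$k(r(j))$ in the two stated cases.
\end{proof}

\begin{Ex}
Take $A\in X(1)$, $B\in X(2)$ and $C\in X(3)$, each the boundary of the
next, and $b\in\Tm_X(B)$. Let
$\rho(\phi,h)=\langle A,\ A,\ x_2B,\ x_2x_3C\rangle$, let $\alpha$ have
values $0<1<4$, and let $k(2)=\pi_1$ and $k(3)=b$. Then
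$(\bar c_1,\bar c_2,\bar c_3)=(x_1,x_1,b)$. Keeping the first and
fourth words gives $\langle A,\ x_1\,b\,C\rangle$, that is,
$x_1:A\vdash C(x_1,b(x_1))\ty$. We read off the heap $1\prec2$ and the
inc-lists $0<1$ and $0<1<3$.
\end{Ex}

We can now prove the main theorem of~\cite{Gar}, numbered 42 there.

\begin{Thm}[Garner]\label{thm:main}
The triples $(P,\eta^P,\mu^P)$ and $(S,\eta^S,\mu^S)$ are monads, and
$\delta$ is a distributive law between them. The isomorphism $\kappa$
identifies the monad induced by the adjunction
$\mathbf{GAT}\leftrightarrows[\mathcal H^{\mathrm{op}},\mathbf{Set}]$
with the endofunctor $PS$, equipped with the unit $\eta^P\eta^S$ and
the multiplication
\[
PSPS\xrightarrow{\ P\delta S\ }PPSS\xrightarrow{\ \mu^P\mu^S\ }PS .
\]
\end{Thm}
\begin{proof}
We have shown that $\rho\circ\eta^P=\eta=\sigma\circ\eta^S$, and that
\[
\rho\cdot\sigma=\kappa,\qquad
\rho\cdot\rho=\rho\circ\mu^P,\qquad
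\sigma\cdot\sigma=\sigma\circ\mu^S,\qquad
\sigma\cdot\rho=\kappa\circ\delta .
\]
Since $\rho$, $\sigma$ and $\kappa$ are natural and injective, $\mu^P$,
$\mu^S$ and $\delta$ are natural, and $P$ and $S$ inherit the monad
laws from $T$. For the unit, we have
$\kappa\circ\eta^P\eta^S=\eta\cdot\eta=\eta$. For the multiplication,
\[
\mu\circ\kappa\kappa
=\rho\cdot(\sigma\cdot\rho)\cdot\sigma
=(\rho\cdot\rho\cdot\sigma\cdot\sigma)\circ P\delta S
=\kappa\circ\mu^P\mu^S\circ P\delta S .
\]
The four axioms for a distributive law are
\begin{align*}
\delta\circ\eta^SP&=P\eta^S,&
\delta\circ\mu^SP&=P\mu^S\circ\delta S\circ S\delta,\\
\delta\circ S\eta^P&=\eta^PS,&
\delta\circ S\mu^P&=\mu^PS\circ P\delta\circ\delta P .
\end{align*}
After composing with $\kappa$, both sides of each become the same
product: $\rho$ and $\sigma\cdot\sigma\cdot\rho$ in the first row, and
$\sigma$ and $\sigma\cdot\rho\cdot\rho$ in the second.
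\end{proof}

\section{The two fragments}\label{sec:fragments}

We have defined $P$ and $S$ by their explicit formulae. In~\cite{Gar}
they are introduced as the monads for two fragments of the calculus,
one without substitution and the other without weakening and
projection. The elements of these monads are the judgements of $GX$
derivable in the fragment, and their units and multiplications are
given by $c\mapsto\J_c$ and by $\epsilon$, just as for $T$. Since $\rho$
and $\sigma$ are injective maps of monads, the following result shows
that the two descriptions agree.

\begin{Prop}
An element of $TX$ is derivable without substitution if and only if it
lies in the image of $\rho$. It is derivable without weakening and
projection if and only if it lies in the image of $\sigma$.
\end{Prop}
\begin{proof}
Propositions~\ref{prop:rho} and~\ref{prop:sigma} give one direction.
For the other, consider two properties of a judgement: that its words
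contain no term constant, and that its last word contains every
declared variable. Both hold for basic judgements, and neither is
affected by renaming or the equality rules. Weakening and projection
preserve the first, and substitution preserves the second,
by~\eqref{eq:letter}. Now apply Corollary~\ref{cor:images}.
\end{proof}

\end{document}
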